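\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}
\newtheorem{theo}{Theorem}
\newcommand{\dR}{\delta_{\mathrm{R}}}
\newcommand{\gL}[1]{g_{#1}^{\mathrm{L}}}

\begin{document}

\title{A derivative-free proof of Levy's theorem on robust
testing over relative entropy balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper gives a short proof of Levy's saddle point theorem
for testing between two relative entropy balls. The saddle point
inequalities follow from the nonnegativity of relative entropy,
and the threshold of the test exists by continuity. It is unique
because the value of the game equals the error probability of
the sign test under the least favorable densities, which
increases with the threshold by a pointwise comparison. No
Lagrange multiplier, derivative or minimax theorem is needed.
\end{abstract}

\begin{IEEEkeywords}
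Minimax detection, relative entropy, least favorable densities,
clipped likelihood ratio, value of a game.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intr}

The minimax design of statistical tests has been studied for six
decades \cite{KP,FZP2}. Each nominal density is replaced by a
set of plausible densities, and a test is judged by its largest
error probability over these sets. For contamination and total
variation neighborhoods, Huber \cite{Hub} found that the best
test uses a clipped version of the nominal likelihood ratio (LR).

Levy \cite{Lev} solved the problem for relative entropy balls of
equal radius, when the nominal densities are mirror images and
their LR is increasing. His test randomizes on an interval
around the origin, on which the two least favorable densities
coincide. His proof rests on two computations. The first
identifies the worst densities for a given test through a
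Lagrangian, its Gateaux derivative and the Karush-Kuhn-Tucker
(KKT) conditions. The second shows that exactly one interval
matches the prescribed radius. There the divergence is written
out in terms of integrals with variable limits and
differentiated, and the derivative is rearranged until its sign
can be seen.

Later work has widened the scope of the result while keeping the
Lagrangian method. G\"ul and Zoubir \cite{GZ1} treat general
nominal densities and unequal radii. They obtain four nonlinear
equations from the KKT conditions, reduce them to two, and
recover Levy's equation in the symmetric case. They also compare
divergences by stochastic ordering. In their extension to
$\alpha$-divergences \cite{GZ2}, uniqueness is argued from
strict concavity of the Lagrangian. Fau\ss, Zoubir and Poor
\cite{FZP1} start from a given saddle point and use the KKT
conditions to put its densities in a clipped form, between two
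multiples of the nominal densities. The recent paper \cite{Gul}
applies multipliers to the asymptotic problem, which has a
different solution.

We prove Levy's theorem without either computation. The first is
replaced by one line, the standard argument that an exponential
tilt maximizes an expectation over a relative entropy ball
(the Gibbs variational principle; see \cite{Csi,HH}). The second
is replaced by an observation which, to our knowledge, has not
been used for this problem. Instead of following the divergence
as the threshold varies, we follow the value of the game. It has
the form $A/(A+B)$, where the integrand of $A$ increases with
the threshold and that of $B$ decreases. Since a game has only
one value, two thresholds cannot correspond to the same radius.
Our notation borrows Huber's clipped LR and is close to the
clipped form in \cite{FZP1}, but no result of these papers is
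used in the proof.

Section \ref{sec:formu} sets up the game, and Section
\ref{sec:saddle} states and proves the theorem. Section
\ref{sec:example} contains two examples, and Section
\ref{sec:conc} comments on the role of the assumptions.

\section{Problem Formulation}
\label{sec:formu}

A real observation $Y$ is used to choose between two equally
likely hypotheses $H_0$ and $H_1$, with positive nominal
densities $f_0$ and $f_1$. Under $H_j$, the density of $Y$ may
be any probability density in the ball
\begin{equation}
{\cal F}_j=\{g:\ D(g|f_j)\leq\epsilon\}\,,\qquad
D(g|f)=\int g\ln\frac{g}{f}\,dy\,. \label{ball}
\end{equation}
Integrals without limits extend over $\mathbb{R}$. Recall that
$D(g|f)\geq 0$, as a consequence of $\ln x\leq x-1$.

A test is a measurable function $\delta:\mathbb{R}\to[0,1]$
giving the probability of choosing $H_1$. Its false alarm, miss
and error probabilities are
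\[
P_F(\delta,g_0)=\int\delta g_0\,dy\,,\qquad
P_M(\delta,g_1)=\int(1-\delta)g_1\,dy\,,\qquad
P_E=\tfrac12(P_F+P_M)\,.
\]
We call $\delta$ a Bayes test for $(g_0,g_1)$ if $\delta=1$
where $g_1>g_0$ and $\delta=0$ where $g_1<g_0$. Every such test
minimizes $P_E(\cdot,g_0,g_1)$, because
$2P_E=1+\int\delta\,(g_0-g_1)\,dy$.

The robust testing problem is the game with value
\begin{equation}
V(\epsilon)=\inf_{\delta}\
\sup_{(g_0,g_1)\in{\cal F}_0\times{\cal F}_1}
P_E(\delta,g_0,g_1)\,. \label{game}
\end{equation}
A test $\dR$ and a pair
$(\gL0,\gL1)\in{\cal F}_0\times{\cal F}_1$ form a saddle point if
\begin{equation}
P_E(\delta,\gL0,\gL1)\geq P_E(\dR,\gL0,\gL1)\geq
P_E(\dR,g_0,g_1) \label{saddle}
\end{equation}
for all tests $\delta$ and all $g_j\in{\cal F}_j$. The middle
term then equals $V(\epsilon)$: it is the worst case error of
$\dR$ by the right inequality, and no test has a smaller worst
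case error by the left one.

\section{Saddle Point Specification}
\label{sec:saddle}

We work in the setting of \cite{Lev}.
\vskip 2ex

\noindent
{\it Assumptions:}
\begin{itemize}
\item[i)] The nominal LR $L=f_1/f_0$ is an increasing invertible
map of $\mathbb{R}$ onto an interval, i.e., it is strictly
increasing and continuous.
\item[ii)] $f_1(y)=f_0(-y)$ for all $y$.
\end{itemize}
\vskip 2ex

\noindent
{\it Remarks:}
\begin{itemize}
\item[a)] Let $\ell_*=\sup L\in(1,\infty]$. By ii),
$L(-y)=1/L(y)$, so $L(0)=1$ and $\inf L=1/\ell_*$, with
$1/\infty=0$. By i), $L$ maps $(0,\infty)$ bijectively onto
$(1,\ell_*)$.
\item[b)] Continuity is implicit in \cite{Lev}, where $L$ is
inverted and differentiated. We use it only for the bijection in
a). Example 2 shows that $y_U$ below may fail to exist without it.
\item[c)] The mid-way density $f_{1/2}$ is the probability
density proportional to $\sqrt{f_0f_1}$. By ii), it is even.
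\end{itemize}
\vskip 2ex

\begin{theo}[Levy \cite{Lev}]
Let i) and ii) hold, and let $0<\epsilon<D(f_{1/2}|f_0)$. For
$y_U>0$, set $\ell_U=L(y_U)$ and define $\dR$, $\gL0$, $\gL1$ by
\begin{equation}
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|ccc}
 & \quad y<-y_U\quad & |y|\leq y_U & \quad y>y_U\quad\\ \hline
\dR & 0 & \frac12\big(1+\ln L/\ln\ell_U\big) & 1\\
Z\gL0 & f_0 & \sqrt{\ell_Uf_0f_1} & \ell_Uf_0\\
Z\gL1 & \ell_Uf_1 & \sqrt{\ell_Uf_0f_1} & f_1
\end{array} \label{table}
\end{equation}
where the constant $Z=Z(y_U)$ gives both densities unit mass.
Then exactly one $y_U>0$ satisfies
\begin{equation}
D(\gL0|f_0)=D(\gL1|f_1)=\epsilon\,, \label{calib}
\end{equation}
and for this $y_U$, $(\dR,(\gL0,\gL1))$ is a saddle point of
(\ref{game}). Moreover, ${\cal F}_0$ and ${\cal F}_1$ are disjoint.
\end{theo}
\vskip 2ex

The three columns of (\ref{table}) can be merged by means of the
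square root of the clipped LR. For $1\leq\ell\leq\ell_*$, let
\begin{equation}
r_\ell=\sqrt{\min\{\ell,\max\{1/\ell,L\}\}}\,,\qquad
K(\ell)=\int r_\ell f_0\,dy\,, \label{clip}
\end{equation}
and
\begin{equation}
g_{0,\ell}=\frac{r_\ell f_0}{K(\ell)}\,,\qquad
g_{1,\ell}=\frac{r_\ell^{-1}f_1}{K(\ell)}\,,\qquad
\delta_\ell=\frac12+\frac{\ln r_\ell}{\ln\ell}\,, \label{family}
\end{equation}
the test being defined for $1<\ell<\ell_*$. For $\ell=\ell_U$
this is (\ref{table}), with $Z=\sqrt{\ell}\,K(\ell)$. Since
$r_\ell(-y)=1/r_\ell(y)$, we have
$g_{1,\ell}(y)=g_{0,\ell}(-y)$. Thus both functions have unit
mass, and they have a common divergence
\[
d(\ell)=D(g_{0,\ell}|f_0)=D(g_{1,\ell}|f_1)\,.
\]
By Remark a), solving (\ref{calib}) for $y_U>0$ is the same as
solving $d(\ell)=\epsilon$ for $\ell\in(1,\ell_*)$.
\vskip 2ex

{\it Proof:} {\it 1) Each $\ell\in(1,\ell_*)$ gives a saddle
point for the radius $d(\ell)$.} The ratio
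$g_{1,\ell}/g_{0,\ell}=L/r_\ell^2$ is above $1$ only where
$L>\ell$, and there $\delta_\ell=1$. It is below $1$ only where
$L<1/\ell$, and there $\delta_\ell=0$. So $\delta_\ell$ is a
Bayes test, which gives the left inequality in (\ref{saddle}).

By (\ref{family}), $\ln(g_{0,\ell}/f_0)$ is the bounded function
$(\delta_\ell-\frac12)\ln\ell-\ln K(\ell)$. Hence every density
$g$ with $D(g|f_0)\leq d(\ell)$ satisfies
\begin{equation}
\big(P_F(\delta_\ell,g)-\tfrac12\big)\ln\ell-\ln K(\ell)
=\int g\ln\frac{g_{0,\ell}}{f_0}\,dy
=D(g|f_0)-D(g|g_{0,\ell})\leq d(\ell)\,, \label{gibbs}
\end{equation}
with equality for $g=g_{0,\ell}$. As $\ln\ell>0$, the density
$g_{0,\ell}$ maximizes $P_F(\delta_\ell,\cdot)$ over its ball.
The reflection $y\mapsto-y$ exchanges the two balls and turns
$\delta_\ell$ into $1-\delta_\ell$, so $g_{1,\ell}$ maximizes
$P_M(\delta_\ell,\cdot)$. This gives the right inequality.
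\vskip 1ex

{\it 2) The function $d$ is one-to-one on $(1,\ell_*)$.} The
sign test, which chooses $H_1$ when $y>0$, also equals $1$ where
$L>\ell$ and $0$ where $L<1/\ell$. It is therefore another Bayes
test for $(g_{0,\ell},g_{1,\ell})$, and under this pair it has
the same error probability as $\delta_\ell$, namely
$V(d(\ell))$. By symmetry, its false alarm and miss
probabilities both equal
$p(\ell)=\int_0^\infty g_{0,\ell}\,dy$. Thus
\begin{equation}
V(d(\ell))=p(\ell)=\frac{A(\ell)}{A(\ell)+B(\ell)}\,, \label{value}
\end{equation}
where
\[
A(\ell)=\int_0^\infty\sqrt{\min\{L,\ell\}}\,f_0\,dy\,,\qquad
B(\ell)=\int_{-\infty}^0\sqrt{\max\{L,1/\ell\}}\,f_0\,dy\,.
\]
Raising $\ell$ can only lower the integrand of $B$. It can only
raise that of $A$, and does so strictly on the half-line
$\{L>\ell\}$. So $p$ is strictly increasing on $[1,\ell_*]$. By
(\ref{value}), $d(\ell)=d(\ell')$ implies $p(\ell)=p(\ell')$,
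and hence $\ell=\ell'$.
\vskip 1ex

{\it 3) The function $d$ takes the value $\epsilon$.} We have
\[
d(\ell)=\frac{1}{K(\ell)}\int(r_\ell\ln r_\ell)f_0\,dy
-\ln K(\ell)\,.
\]
Both $r_\ell$ and $|r_\ell\ln r_\ell|$ are at most
$1+r_\ell^2\leq2+L$, and $(2+L)f_0=2f_0+f_1$ is integrable. By
dominated convergence, $K>0$ and $d$ are continuous on
$[1,\ell_*]$, including the right endpoint when $\ell_*=\infty$.
Since $r_1=1$ and $r_{\ell_*}=\sqrt{L}$, the end values are
$d(1)=0$ and $d(\ell_*)=D(f_{1/2}|f_0)$. So $d(\ell_U)=\epsilon$
for some $\ell_U\in(1,\ell_*)$. This root is unique by 2) and
gives a saddle point by 1).
\vskip 1ex

Lastly, $V(\epsilon)=p(\ell_U)<p(\ell_*)=1/2$, since $f_{1/2}$
is even. A density $g$ lying in both balls would give
$P_E(\delta,g,g)=1/2$ for every $\delta$, and hence
$V(\epsilon)\geq1/2$. The balls are therefore disjoint.
\hfill $\Box$
\vskip 2ex

\noindent
{\it Worst case test performance:} No further calculation is
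needed, since by (\ref{value}) the largest error probability of
$\dR$ is $p(\ell_U)$. The equality case of (\ref{gibbs}) also
expresses the divergence through the same two integrals:
\begin{equation}
d(\ell)=\frac{A-B}{2(A+B)}\ln\ell-\ln(A+B)\,. \label{dAB}
\end{equation}
Being continuous and one-to-one, with $d(1)<d(\ell_*)$, this
function is strictly increasing. We thus recover the
monotonicity obtained in \cite{Lev} by differentiation, and
$\ell_U$ can be found by bisection.

\section{Examples}
\label{sec:example}

\noindent
{\it Example 1:} Let $f_0$ and $f_1$ be the $N(-1,\sigma^2)$ and
$N(1,\sigma^2)$ densities. Then $L(y)=e^{2y/\sigma^2}$, and the
theorem applies for $0<\epsilon<1/(2\sigma^2)$. The robust test
rises linearly from $0$ to $1$ across $[-y_U,y_U]$. With $Q$ the
standard Gaussian tail function and
$M=e^{-1/(2\sigma^2)}[\frac12-Q(y_U/\sigma)]$, we have
\[
A=M+e^{y_U/\sigma^2}Q\Big(\frac{y_U+1}{\sigma}\Big)\,,\qquad
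B=M+e^{-y_U/\sigma^2}Q\Big(\frac{y_U-1}{\sigma}\Big)\,.
\]
For $\sigma=1$ and $y_U=0.608$, these give $A\approx0.2376$ and
$B\approx0.4938$. Then (\ref{dAB}) yields $d\approx0.100$, in
agreement with the threshold reported in \cite{Lev} for
$\epsilon=0.1$. The worst case error probability is about $0.325$.
\vskip 2ex

\noindent
{\it Example 2:} Let $f_0(y)$ be proportional to
$\exp(-y^2/2-y-\operatorname{sgn}y)$, and let $f_1(y)=f_0(-y)$.
Then $L(y)=\exp(2y+2\operatorname{sgn}y)$ is strictly
increasing, but it takes no value in $(1,e^2]$. Steps 1)--3) do
not use continuity of $L$. So each
$\epsilon\in(0,D(f_{1/2}|f_0))$ still determines a unique
$\ell_U$, for which (\ref{family}) is a saddle point. For
$\epsilon=d(e)$, however, the root is $\ell_U=e$, which is not
of the form $L(y_U)$. When $L$ has jumps, the theorem thus
remains true provided it is stated in terms of $\ell_U$.

\section{Conclusion}
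\label{sec:conc}

Levy's theorem has been deduced from the inequality $D\geq0$, a
pointwise comparison of integrands, and a continuity argument.
The main saving comes from evaluating the game with the sign
test, which is a Bayes test for all the least favorable pairs at
once.

Monotonicity of $L$ plays a minor part, as it only identifies
the sets on which $L$ is large or small with half-lines.
Symmetry matters more. It makes one constant normalize both
densities and one threshold meet both divergence constraints.
The asymmetric problem of \cite{GZ1} has two thresholds and is
not covered by the argument given here.

\begin{thebibliography}{10}

\bibitem{KP}
S.~A. Kassam and H.~V. Poor, ``Robust techniques for signal
processing: A survey,'' {\em Proc. IEEE}, vol.~73,
pp.~433--481, 1985.

\bibitem{FZP2}
M.~Fau\ss, A.~M. Zoubir, and H.~V. Poor, ``Minimax robust
detection: Classic results and recent advances,'' {\em IEEE
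Trans. Signal Process.}, vol.~69, 2021. arXiv:2105.09836.

\bibitem{Hub}
P.~J. Huber, ``A robust version of the probability ratio test,''
{\em Ann. Math. Statist.}, vol.~36, pp.~1753--1758, 1965.

\bibitem{Lev}
B.~C. Levy, ``Robust hypothesis testing with a relative entropy
tolerance,'' {\em IEEE Trans. Inf. Theory}, vol.~55,
pp.~413--421, 2009. arXiv:0707.2926.

\bibitem{GZ1}
G.~G\"ul and A.~M. Zoubir, ``Minimax robust hypothesis
testing,'' {\em IEEE Trans. Inf. Theory}, vol.~63, 2017.
arXiv:1502.00647.

\bibitem{GZ2}
G.~G\"ul and A.~M. Zoubir, ``Robust hypothesis testing with
$\alpha$-divergence,'' {\em IEEE Trans. Signal Process.},
vol.~64, 2016. arXiv:1501.05019.

\bibitem{FZP1}
M.~Fau\ss, A.~M. Zoubir, and H.~V. Poor, ``On the equivalence of
$f$-divergence balls and density bands in robust detection,'' in
{\em Proc. IEEE ICASSP}, 2018. arXiv:1804.05632.

\bibitem{Gul}
G.~G\"ul, ``Asymptotically minimax robust likelihood ratio
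test,'' arXiv:2602.08174, 2026.

\bibitem{Csi}
I.~Csisz\'ar, ``$I$-divergence geometry of probability
distributions and minimization problems,'' {\em Ann. Probab.},
vol.~3, pp.~146--158, 1975.

\bibitem{HH}
Z.~Hu and L.~J. Hong, ``Kullback-Leibler divergence constrained
distributionally robust optimization,'' preprint, Optimization
Online, 2013.

\end{thebibliography}

\end{document}
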